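\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb, enumerate, hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}

\title{Optimal densities for sumsets and Cartesian squares in sets of differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a countably infinite abelian group. If $A \subseteq G$ has upper Banach density $\delta$, then $A-A$ contains a sumset $B+B$ with $B$ of density at least $\delta^2$. If $A \subseteq G \times G$, then $A-A$ contains a Cartesian square $B \times B$ with the same bound. Bergelson and Rodr\'{i}guez-Mart\'{i}n, who proved these quantitative forms of two theorems of Bergelson, asked whether $\delta^2$ is optimal. For sumsets in $\Z$, the known upper bound was $\delta$. We prove the following:
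\begin{enumerate}[1.]
\item For every $\delta \le \frac12$ there is $A \subseteq \Z$ of density at least $\delta$ such that $B+B \subseteq A-A$ forces $d^*(B) \le C\delta^2 \log^8(1/\delta)$. At $\delta = \frac12$, the bound $\delta^2$ is attained exactly.
\item In a general group $G$, the optimal exponent for sumsets is $2$ if $2G$ is infinite and $1$ if $2G$ is finite.
\item For Cartesian squares, $\delta^2$ is attained exactly in every $G$ at arbitrarily small densities, and in $\Z$ at every $\delta \le \frac12$.
\end{enumerate}
The main ingredient is a finitary statement:
\begin{enumerate}[4.]
\item Every abelian group $H$ of large order $N$ with $|2H| \ge \sqrt{N}$ has a subset $A$ of size at least $c\sqrt{N}$ such that $A-A$ contains no translate of a sumset $B+B$ with $|B| > C\log^8 N$.
\end{enumerate}
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

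\subsection{Background and main results}

Throughout, $G$ is a countably infinite abelian group. Finite nonempty sets $\Phi_j \subseteq G$ form a \emph{F{\o}lner sequence} if $|(\Phi_j+g) \triangle \Phi_j|/|\Phi_j| \to 0$ for all $g \in G$. For $A \subseteq G$, put
\begin{equation*}
\overline{d}_{\Phi}(A) := \limsup_{j \to \infty} \frac{|A \cap \Phi_j|}{|\Phi_j|}, \qquad d^*(A) := \sup_{\Phi} \overline{d}_{\Phi}(A).
\end{equation*}
In 1985, Bergelson showed that sets of differences contain large symmetric configurations:

\begin{thm}[\cite{be}, Corollaries 3.1.1 and 3.1.2] \label{thm: bergelson}~
\begin{enumerate}[1.]
\item If $A \subseteq \Z^2$ and $d^*(A) > 0$, then $B \times B \subseteq A-A$ for some $B \subseteq \Z$ of positive upper density.
\item If $A \subseteq \Z$ and $d^*(A) > 0$, then $B+B \subseteq A-A$ for some $B \subseteq \Z$ of positive upper density.
\end{enumerate}
\end{thm}

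Bergelson and Ruzsa \cite{beru} obtained polynomial versions of Theorem \ref{thm: bergelson} and showed that its first part fails for triple products $B \times B \times B$. The following quantitative form was recently proved by Bergelson and Rodr\'{i}guez-Mart\'{i}n:

\begin{thm}[\cite{brm}, Section 1] \label{thm: brm}
Let $\Phi$ be a F{\o}lner sequence in $G$.
\begin{enumerate}[1.]
\item For any $A \subseteq G \times G$, there is $B \subseteq G$ with $\overline{d}_{\Phi}(B) \ge d^*(A)^2$ and $B \times B \subseteq A-A$.
\item For any $A \subseteq G$, there is $B \subseteq G$ with $\overline{d}_{\Phi}(B) \ge d^*(A)^2$ and $B+B \subseteq A-A$.
\end{enumerate}
\end{thm}

The source of the square is easiest to see in a finite group. For every $y$, the set
\begin{equation} \label{eq: symmetrization}
B_y := (A-y) \cap (y-A)
\end{equation}
satisfies $B_y + B_y \subseteq A-A$. If $A$ has density $\delta$, then the density of $B_y$ is at least $\delta^2$ on average over $y$. This argument appears wasteful. Intervals, progressions and Bohr sets are symmetric, so for them one may take $B$ to be essentially a translate of $A$. A random set of density $\delta$ is far from symmetric, but its set of differences is the whole group.

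To measure the loss, we make the following definition. We assume $\delta \le \frac12$ because $A-A$ is the whole group when $d^*(A) > \frac12$.

\begin{defn}
For $0 < \delta \le \frac12$, let
\begin{align*}
\sigma_G(\delta) & := \inf_{A \subseteq G,\ d^*(A) \ge \delta}\ \sup \left\{ d^*(B) : B+B \subseteq A-A \right\}, \\
\kappa_G(\delta) & := \inf_{A \subseteq G \times G,\ d^*(A) \ge \delta}\ \sup \left\{ d^*(B) : B \times B \subseteq A-A \right\}.
\end{align*}
\end{defn}

By Theorem \ref{thm: brm}, both functions are at least $\delta^2$. Whether this value is optimal is left open in \cite[Sections 1 and 8]{brm}. The upper bound recorded there for sumsets in $\Z$ is $\delta$, obtained from a Bohr set and Kneser's inequality. Our first result shows that the lower bound has the correct exponent, and that it cannot be multiplied by any constant greater than $1$.

\begin{mainthm} \label{thm: integers}
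There is an absolute constant $C$ such that
\begin{equation*}
\delta^2 \le \sigma_{\Z}(\delta) \le C \delta^2 \log^8(1/\delta)
\end{equation*}
for all $0 < \delta \le \frac12$. Moreover, $\sigma_{\Z}\left(\frac12\right) = \frac14$.
\end{mainthm}

In a group of exponent $2$, sums and differences coincide, so no such statement can hold. Up to finite index, this is the only exception.

\begin{mainthm} \label{thm: groups}
Let $G$ be a countably infinite abelian group, and let $0 < \delta \le \frac12$.
\begin{enumerate}[1.]
\item If $2G$ is infinite, then $\delta^2 \le \sigma_G(\delta) \le C_G\, \delta^2 \log^8(1/\delta)$, where $C_G$ depends only on $G$.
\item If $2G$ is finite, then $\delta/|2G| \le \sigma_G(\delta) \le 2\delta$.
\item If $(\Z/4\Z)^j$ is a quotient of $G$ for some $j \ge 1$, then $\sigma_G(2^{-j}) = 4^{-j}$.
\end{enumerate}
\end{mainthm}

The problem for Cartesian squares is much simpler and has an exact answer.

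\begin{mainthm} \label{thm: cartesian}
Let $G$ be a countably infinite abelian group.
\begin{enumerate}[1.]
\item If $G$ has unbounded exponent, then $\kappa_G(\delta) = \delta^2$ for all $0 < \delta < \frac12$. For $G = \Z$, this holds at $\delta = \frac12$ as well.
\item If $G$ has bounded exponent, then there is a prime $p$ such that $\kappa_G(p^{-j}) = p^{-2j}$ for all $j \ge 1$.
\end{enumerate}
\end{mainthm}

\begin{rem}
Each set $A$ in our upper bounds has the same density along every F{\o}lner sequence, and we bound $d^*(B)$, the largest of the upper densities of $B$. The upper bounds therefore remain valid if $A$ and $B$ are measured along prescribed F{\o}lner sequences, as $B$ is in Theorem \ref{thm: brm}.
\end{rem}

We do not know whether the logarithmic factor in Theorem \ref{thm: integers} can be removed; see Section \ref{sec: limits}.

\subsection{Method}

The sets in Theorem \ref{thm: integers} are periodic or almost periodic. They are lifted from very sparse subsets of finite groups, supplied by the next theorem.

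\begin{mainthm} \label{thm: finite}
There are absolute constants $c, C > 0$ with the following property. Let $H$ be a finite abelian group of order $N \ge C$ with $|2H| \ge \sqrt{N}$. Then there is $A \subseteq H$ with $|A| \ge c\sqrt{N}$ such that, for any $B \subseteq H$ and $t \in H$,
\begin{equation*}
B+B+t \subseteq A-A \quad \Longrightarrow \quad |B| \le C \log^8 N.
\end{equation*}
\end{mainthm}

Here $A$ has density of order $N^{-1/2}$, while $B$ has density at most $N^{-1}$ up to logarithms.

We choose $A$ at random. For a set $D \subseteq \Z/N\Z$ whose elements are selected independently, Green \cite{green} bounded the size of the sumsets in $D$ by counting sets according to the size of their sumset and taking a union bound. We also use a union bound, but the elements of $D = A-A$ are far from independent. Indeed, $D$ is itself a sumset of two large sets, namely $A$ and $-A$.

We show that this is essentially the only way for a large sumset to lie in $D$. Call the translates of $A$ and of $-A$ \emph{lines}. Two distinct lines have very few points in common. Proposition \ref{prop: structure} says that, for any set $X$ of a suitable logarithmic size, all but a few of the points $y$ with $X+y \subseteq D$ lie on the negative of a line through two points of $X$. If $B+B \subseteq D$, it follows that $B$ is mostly covered by a few lines. A second application shows that the part of $B$ on one line must lie mostly on other lines, and so it is small.

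\subsection{Outline of the paper}

Section \ref{sec: prelim} records some standard facts about densities and quotients of abelian groups. Theorem \ref{thm: finite} is proved in Section \ref{sec: random}, and Theorems \ref{thm: integers}, \ref{thm: groups} and \ref{thm: cartesian} in Section \ref{sec: optimal}. In Section \ref{sec: refinements}, we treat sums of dilates $rB+sB$ in rings of integers and discuss the logarithmic factor.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries} \label{sec: prelim}

\subsection{Densities of preimages}

We write $\mu$ for the Haar probability measure on a compact abelian group, and $\T$ for $\mathbb{R}/\Z$.

\begin{lem} \label{lem: density}
Let $\pi : G \to Z$ be a homomorphism with dense image in a compact metrizable abelian group $Z$. If $U \subseteq Z$ is closed, then $d^*(\pi^{-1}(U)) \le \mu(U)$. If $U$ is a set with $\mu(\partial U) = 0$, then $\pi^{-1}(U)$ has density $\mu(U)$ along every F{\o}lner sequence.
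\end{lem}

\begin{proof}
Push forward the uniform measures on a F{\o}lner sequence by $\pi$. Every weak-* limit point is invariant under the dense subgroup $\pi(G)$, so it equals $\mu$. Both claims now follow from the portmanteau theorem.
\end{proof}

\begin{thm}[\cite{kneser}, case of the circle] \label{thm: kneser}
If $U, V \subseteq \T$ are nonempty and compact, then $\mu(U+V) \ge \min\{1, \mu(U)+\mu(V)\}$.
\end{thm}

\subsection{Characters and finite quotients}

\begin{lem} \label{lem: quotients}
Let $G$ be a countably infinite abelian group.
\begin{enumerate}[1.]
\item If $G$ has unbounded exponent, then there are homomorphisms $\chi, \psi : G \to \T$ such that $(\chi, \psi) : G \to \T^2$ has dense image.
\item If $G$ has bounded exponent, then there is a prime $p$ such that $(\Z/p\Z)^j$ is a quotient of $G$ for every $j$.
\item If $G$ has bounded exponent and $2G$ is infinite, then there is $q$, equal to $4$ or to an odd prime, such that $(\Z/q\Z)^j$ is a quotient of $G$ for every $j$.
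\end{enumerate}
\end{lem}

\begin{proof}
(1) The image of $(\chi,\psi)$ is dense unless $i\chi + j\psi = 0$ for some $(i,j) \in \Z^2 \setminus \{0\}$. For $i \ne 0$ the group $i\widehat{G}$ is infinite, since otherwise $\widehat{G}$, and hence $G$, would have bounded exponent. Each such relation therefore defines a closed subgroup of infinite index in $\widehat{G}^2$, which is a null set. So almost every pair $(\chi,\psi)$ works.

(2), (3) By Pr\"{u}fer's theorem, $G$ is a direct sum of cyclic groups of prime power order, with finitely many orders occurring. Some order occurs infinitely often. If $2G$ is infinite, then some order greater than $2$ does.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Sumsets in a random set of differences} \label{sec: random}

In this section, $H$ is an abelian group of order $N$ with $|2H| \ge \sqrt{N}$, and $N$ exceeds a suitable absolute constant. Put
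\begin{equation*}
k := \lceil \log_2 N \rceil, \qquad n := 16k, \qquad L := 4k, \qquad m := \lfloor 2^{-16} \sqrt{N} \rfloor.
\end{equation*}
Let $a_1, \dots, a_m$ be independent uniformly distributed elements of $H$, and let $A := \{a_1, \dots, a_m\}$.

\subsection{Generic sets}

For an automorphism $\gamma$ of $H$ and $t \in H$, write
\begin{equation*}
I(\gamma,t) := \left| \left\{ u \in A : \gamma u + t \in A \right\} \right|.
\end{equation*}

\begin{lem} \label{lem: intersections}
Suppose either that $\gamma = \id$ and $t \ne 0$, or that $|(\id - \gamma)H| \ge \sqrt{N}$. Then $I(\gamma,t) > L$ with probability at most $2N^{-16}$.
\end{lem}

\begin{proof}
If $I(\gamma,t) > 4k$, then either $A$ contains $k$ fixed points of the bijection $u \mapsto \gamma u + t$, or $A \times A$ contains more than $3k$ pairs $(u, \gamma u + t)$ with unequal entries.

When $\gamma = \id$ there are no fixed points. Otherwise, the fixed points lie in one coset of $\ker(\id - \gamma)$, which has density at most $N^{-1/2}$. So the first alternative has probability at most $m^k N^{-k/2} \le 2^{-16k}$.

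In the second alternative, each pair shares an entry with at most two others, so we can select $k$ disjoint pairs. This gives $2k$ distinct indices $i_1, j_1, \dots, i_k, j_k$ with $a_{j_l} = \gamma a_{i_l} + t$ for all $l$. The probability that such indices exist is at most $m^{2k} N^{-k} \le 2^{-32k}$. Since $2^k \ge N$, the lemma follows.
\end{proof}

\begin{defn} \label{defn: generic}
We call $A$ \emph{generic} if the following hold:
\begin{enumerate}[(i)]
\item $|A| \ge m/2$;
\item $I(\id,t) \le L$ for all $t \ne 0$, and $I(-\id,t) \le L$ for all $t$;
\item there do not exist sets $X, Y \subseteq H$ of size $n$, a set $P \subseteq X \times Y$ of size $nk$, and $2nk$ distinct elements $u_p, v_p \in A$ (for $p \in P$) such that $x+y = u_p - v_p$ for every $p = (x,y) \in P$.
\end{enumerate}
\end{defn}

\begin{lem} \label{lem: generic}
The probability that $A$ is generic tends to $1$ as $N \to \infty$, uniformly in $H$.
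\end{lem}

\begin{proof}
The expected number of pairs $i < j$ with $a_i = a_j$ is less than $1$, so (i) fails with probability at most $2/m$. Since $(\id - (-\id))H = 2H$, Lemma \ref{lem: intersections} shows that (ii) fails with probability at most $4N^{-15}$.

For (iii), there are at most $N^{2n} \le 2^{2nk}$ choices of $(X,Y)$, at most $2^{n^2} = 2^{16nk}$ choices of $P$, and at most $m^{2nk}$ choices of distinct indices for the elements $u_p, v_p$. Given these, the $nk$ equations are independent events, each of probability $1/N$. Hence (iii) fails with probability at most
\begin{equation*}
2^{18nk} \left( m^2/N \right)^{nk} \le 2^{-14nk}. \qedhere
\end{equation*}
\end{proof}

\subsection{Lines}

Fix a generic set $A$. A \emph{line} is a set of the form $\epsilon A + t$ with $\epsilon \in \{1,-1\}$ and $t \in H$. By (ii), lines with different labels $(\epsilon,t)$ meet in at most $L$ points. As $|A| > L$, a line determines its label. Translates of lines are lines, and the negative of a line is a line with the opposite sign $\epsilon$.

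Two distinct points $x, x'$ lie on at most $2L$ common lines. Indeed, $x, x' \in \epsilon A + t$ means that $u = \epsilon(x-t)$ and $u + \epsilon(x'-x)$ both belong to $A$, and by (ii) this happens for at most $L$ values of $t$ for each sign. For a set $X \subseteq H$ of size $n$, let $\calR(X)$ be the family of lines containing at least two points of $X$. Then
\begin{equation} \label{eq: rich}
|\calR(X)| \le n^2 L.
\end{equation}

\begin{prop} \label{prop: structure}
Let $X \subseteq H$ with $|X| = n$. With at most $n^4 L$ exceptions, every $y \in H$ satisfying $X+y \subseteq A-A$ belongs to $-\lambda$ for some $\lambda \in \calR(X)$.
\end{prop}

\begin{proof}
Let $E$ be the set of exceptional points $y$. For each $x \in X$ and $y \in E$, fix a representation
\begin{equation} \label{eq: representation}
x + y = u(x,y) - v(x,y), \qquad u(x,y), v(x,y) \in A.
\end{equation}

We claim that for each $y \in E$, the maps $x \mapsto u(x,y)$ and $x \mapsto v(x,y)$ are injective. Let $x \ne x'$. If $u(x,y) = u(x',y) = u$, then $x$ and $x'$ lie on the line $\lambda = (u-y) - A$, while $y \in A + y - u = -\lambda$. If $v(x,y) = v(x',y) = v$, then $x$ and $x'$ lie on $\lambda = A - v - y$, while $y \in (v+y) - A = -\lambda$. Both cases contradict $y \in E$, which proves the claim.

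Now run the following procedure, starting with $U = \emptyset$. At each step, look for a point $y \in E$ not chosen before and $k$ points $x \in X$ such that the $2k$ elements $u(x,y), v(x,y)$ are distinct and lie outside $U$. If they exist, choose $y$ and add these $2k$ elements to $U$. By (iii), the procedure stops after fewer than $n$ steps. At the end, $|U| \le 2nk = n^2/8$.

Let $y \in E$ be a point that was not chosen. Call $x \in X$ \emph{fresh} if $u(x,y)$ and $v(x,y)$ are distinct and lie outside $U$. By the claim, each pair $(u(x,y), v(x,y))$ shares an entry with at most two of the other pairs belonging to $y$. If there were $3k$ fresh points, we could select $k$ disjoint pairs and continue the procedure. So fewer than $3k$ points are fresh. The equality $u(x,y) = v(x,y)$ can hold only for $x = -y$. Therefore at least $n - 3k \ge n/2$ points $x \in X$ have $u(x,y) \in U$ or $v(x,y) \in U$. To each of them, assign the line
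\begin{equation*}
\lambda_x := \begin{cases} (u(x,y) - x) - A, & \text{if } u(x,y) \in U, \\ A - (v(x,y) + x), & \text{otherwise}. \end{cases}
\end{equation*}
By \eqref{eq: representation}, $y \in \lambda_x$. These lines are distinct, because $u(x,y) - x = y + v(x,y)$ and $v(x,y) + x = u(x,y) - y$ are injective functions of $x$. They all belong to the family
\begin{equation*}
\calF := \left\{ (w-x) - A,\ A - (w+x) : w \in U,\ x \in X \right\},
\end{equation*}
which does not depend on $y$ and has at most $n^3/4$ members.

Thus each unchosen point of $E$ lies in the intersection of at least $\binom{n/2}{2} \ge n^2/16$ pairs of lines from $\calF$. There are at most $n^6/32$ such pairs, and each intersection has at most $L$ points. We conclude that
\begin{equation*}
|E| \le n + \frac{n^6 L/32}{n^2/16} \le n^4 L. \qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorem \ref{thm: finite}}

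By Lemma \ref{lem: generic}, a generic set $A$ exists, and $|A| \ge 2^{-18}\sqrt{N}$. Suppose $B+B+t \subseteq A-A$.

We first show that every line $\lambda_0$ satisfies
\begin{equation} \label{eq: on a line}
|B \cap \lambda_0| \le 2n^4 L.
\end{equation}
The line $\lambda_1 := -(\lambda_0 + t)$ has the opposite sign to $\lambda_0$, so $|\lambda_0 \cap \lambda_1| \le L$. If $(B \cap \lambda_0) \setminus \lambda_1$ has fewer than $n$ points, then \eqref{eq: on a line} holds. Otherwise, let $X$ consist of $n$ of its points. Then $\lambda_1 \notin \calR(X)$. So for each $\lambda \in \calR(X)$, the line $-\lambda$ is different from $\lambda_0 + t$ and meets it in at most $L$ points. Every $y \in (B \cap \lambda_0) + t$ lies on $\lambda_0 + t$ and satisfies $X+y \subseteq A-A$. Proposition \ref{prop: structure} and \eqref{eq: rich} now give
\begin{equation*}
|B \cap \lambda_0| \le n^4 L + n^2 L \cdot L \le 2n^4 L.
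\end{equation*}

To finish, we may assume $|B| \ge n$. Apply Proposition \ref{prop: structure} to any $n$ points of $B$. It shows that $B+t$, and hence $B$, is covered by at most $n^2 L$ lines together with at most $n^4 L$ further points. By \eqref{eq: on a line},
\begin{equation*}
|B| \le n^4 L + n^2 L \cdot 2n^4 L \le 3n^6 L^2 = O(\log^8 N). \tag*{\qed}
\end{equation*}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Optimal densities} \label{sec: optimal}

All lower bounds of the form $\delta^2$ are given by Theorem \ref{thm: brm}. Theorem \ref{thm: integers} is the case $G = \Z$ of items 1 and 3 of Theorem \ref{thm: groups}, so it remains to prove Theorems \ref{thm: groups} and \ref{thm: cartesian}.

\subsection{Proof of Theorem \ref{thm: groups}}

\subsubsection{Groups with $2G$ infinite}

Let $c, C$ be the constants of Theorem \ref{thm: finite}. By enlarging $C_G$, we may assume that $\delta$ is small.

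Suppose first that $G$ has bounded exponent, and let $q$ be as in Lemma \ref{lem: quotients}(3). Let $N = q^j$ be the largest power of $q$ with $N \le (c/\delta)^2$, and take a surjective homomorphism $\pi : G \to H = (\Z/q\Z)^j$. We have $|2H| \ge \sqrt{N}$, so Theorem \ref{thm: finite} provides a set $A_0 \subseteq H$. Its preimage $A := \pi^{-1}(A_0)$ has density at least $c/\sqrt{N} \ge \delta$. If $B+B \subseteq A-A$, then $\pi(B) + \pi(B) \subseteq A_0 - A_0$, and therefore
\begin{equation*}
d^*(B) \le \frac{|\pi(B)|}{N} \le \frac{C \log^8 N}{N} = O_q\left( \delta^2 \log^8(1/\delta) \right).
\end{equation*}

Now suppose that $G$ has unbounded exponent. By Lemma \ref{lem: quotients}(1), there is a homomorphism $\chi : G \to \T$ with dense image. Put
\begin{equation*}
N := \left\lfloor \left( \frac{c}{5\delta} \right)^2 \right\rfloor, \qquad \eta := \frac{1}{5N}, \qquad H := \tfrac{1}{N}\Z/\Z \subseteq \T.
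\end{equation*}
Then $|2H| \ge N/2 \ge \sqrt{N}$. Take $A_0 \subseteq H$ from Theorem \ref{thm: finite}, and let
\begin{equation*}
A := \chi^{-1}\left( A_0 + [0,\eta) \right).
\end{equation*}
By Lemma \ref{lem: density}, $A$ has density $\eta |A_0| \ge \delta$.

Let $B$ be nonempty with $B+B \subseteq A-A$, so that
\begin{equation} \label{eq: near}
\chi(b) + \chi(b') \in A_0 - A_0 + (-\eta,\eta) \qquad \text{for all } b, b' \in B.
\end{equation}
Fix $b_0 \in B$. For $b \in B$, use \eqref{eq: near} to write $\chi(b) + \chi(b_0) = \beta(b) + e(b)$ with $\beta(b) \in H$ and $|e(b)| < \eta$. Then
\begin{equation*}
\chi(b) + \chi(b') = \big( \beta(b) + \beta(b') - \beta(b_0) \big) + \big( e(b) + e(b') - e(b_0) \big).
\end{equation*}
By \eqref{eq: near}, the element $\beta(b) + \beta(b') - \beta(b_0)$ of $H$ is within distance $4\eta < 1/N$ of $A_0 - A_0 \subseteq H$, so it belongs to $A_0 - A_0$. Theorem \ref{thm: finite}, with $t = -\beta(b_0)$, gives $|\beta(B)| \le C\log^8 N$. Since $\chi(B) \subseteq \beta(B) - \chi(b_0) + [-\eta,\eta]$, Lemma \ref{lem: density} yields
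\begin{equation*}
d^*(B) \le 2\eta\, C \log^8 N = O\left( \delta^2 \log^8(1/\delta) \right).
\end{equation*}

\subsubsection{Groups with $2G$ finite}

The subgroup $G_0 := \{g \in G : 2g = 0\}$ has index $|2G|$. If $d^*(A) \ge \delta$, then by subadditivity of $d^*$ there is $g \in G$ such that $B := (A-g) \cap G_0$ has $d^*(B) \ge \delta/|2G|$. This set satisfies $B+B = B-B \subseteq A-A$, which proves the lower bound.

For the upper bound, note that $G/2G$ is an infinite vector space over $\Z/2\Z$. Choose $j$ with $\delta \le 2^{-j} < 2\delta$, and let $A$ be the kernel of a surjective homomorphism $G \to (\Z/2\Z)^j$. Any $B$ with $B+B \subseteq A-A = A$ lies in one coset of $A$, so $d^*(B) < 2\delta$.

\subsubsection{Exact values}

Let $\pi : G \to (\Z/4\Z)^j$ be a surjective homomorphism, and let $A := \pi^{-1}(\{0,1\}^j)$. Then $A$ has density $2^{-j}$, and no element of $\pi(A-A)$ has a coordinate equal to $2$. Suppose $B+B \subseteq A-A$. Considering $b+b$ shows that all coordinates of $\pi(b)$ are even for each $b \in B$. For $b, b' \in B$, the coordinates of $\pi(b+b')$ are then even and different from $2$, so $\pi(b') = -\pi(b) = \pi(b)$. Hence $\pi(B)$ has at most one element, and $d^*(B) \le 4^{-j}$. \qed

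\begin{rem}
The last example is an abelian relative of the subset $\{1,i,j,k\}$ of the quaternion group, which is used in \cite{brm} to show that the bound $d^*(A)^2$ can fail in nonabelian groups.
\end{rem}

\subsection{Proof of Theorem \ref{thm: cartesian}}

Suppose $G$ has unbounded exponent and $\delta < \frac12$. We use the Bohr set example of \cite[Section 8]{brm}, with independent frequencies in the two coordinates. Take $\chi, \psi$ from Lemma \ref{lem: quotients}(1), and let
\begin{equation*}
A := \left\{ (x,y) \in G \times G : \chi(x) + \psi(y) \in [0,\delta) \right\}.
\end{equation*}
This set has density $\delta$ by Lemma \ref{lem: density}. Let $B$ be nonempty with $B \times B \subseteq A-A$, and let $U$ and $V$ be the closures of $\chi(B)$ and $\psi(B)$. Then $U+V \subseteq [-\delta,\delta]$, so $\mu(U) + \mu(V) \le 2\delta$ by Theorem \ref{thm: kneser}. Applying Lemma \ref{lem: density} to $(\chi,\psi) : G \to \T^2$, we get
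\begin{equation*}
d^*(B) \le \mu(U)\mu(V) \le \delta^2.
\end{equation*}
For $G = \Z$ and $\delta = \frac12$, take $A := \{(x,y) : x+y \equiv 0 \text{ or } 1 \pmod 4\}$. If $B \times B \subseteq A-A$, then $B+B$ avoids $2 + 4\Z$, and $d^*(B) \le \frac14$ as above.

If $G$ has bounded exponent, let $p$ be as in Lemma \ref{lem: quotients}(2), and take a surjective homomorphism $(\pi_1,\pi_2) : G \to (\Z/p\Z)^j \times (\Z/p\Z)^j$. The subgroup $A := \{(x,y) : \pi_1(x) + \pi_2(y) = 0\}$ has density $p^{-j}$. If $B \times B \subseteq A-A = A$, then $\pi_1$ and $\pi_2$ are both constant on $B$, so $d^*(B) \le p^{-2j}$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Refinements} \label{sec: refinements}

\subsection{Sums of dilates}

Let $\O_K$ be the ring of integers of a number field $K$, and let $r, s \in \O_K$ be nonzero. If $s = -r$, then $A-A$ contains $rB+sB$ for a set $B$ with $d^*(B) \ge d^*(A)$: take $B = \{x : rx+g \in A\}$ for a suitable $g$. For every other pair, the exponent is no better than $2$.

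\begin{thm} \label{thm: dilates}
Let $r, s \in \O_K$ with $rs(r+s) \ne 0$. There is $C' = C'(K,r,s)$ such that, for every $0 < \delta \le \frac12$, some $A \subseteq \O_K$ with $d^*(A) \ge \delta$ has the following property. If $B \subseteq \O_K$, $t \in \O_K$ and $rB+sB+t \subseteq A-A$, then $d^*(B) \le C'\delta^2 \log^8(1/\delta)$.
\end{thm}

\begin{proof}
We may assume that $\delta$ is small. By the prime ideal theorem, there is a prime ideal $\mathfrak{p}$ whose norm $N$ lies between $\frac12 (2^{-18}/\delta)^2$ and $(2^{-18}/\delta)^2$. Since $N$ is large, $\mathfrak{p}$ does not divide $2rs(r+s)$, and it does not divide $r-s$ unless $r = s$. Let $H := \O_K/\mathfrak{p}$, and let $\gamma$ be multiplication by $s/r$ on $H$. It suffices to find $A_0 \subseteq H$ with $|A_0| \ge 2^{-18}\sqrt{N}$ such that
\begin{equation*}
B_0 + \gamma B_0 + t \subseteq A_0 - A_0 \quad \Longrightarrow \quad |B_0| = O(\log^8 N)
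\end{equation*}
for all $B_0 \subseteq H$ and $t \in H$. We then take $A$ to be the preimage of $A_0$, and $B_0$ to be the image of $rB$.

If $r = s$, the set from the proof of Theorem \ref{thm: finite} works. Otherwise, $\id \pm \gamma$ are bijections. By Lemmas \ref{lem: intersections} and \ref{lem: generic}, there is a generic set $A_0$ with $I(\pm\gamma,t') \le L$ for all $t' \in H$. For any two lines $\lambda, \lambda'$, equal or not, it follows that at most $L$ points $b \in \lambda$ have $\gamma b \in \lambda'$.

Assume $|B_0| \ge n$. Apply Proposition \ref{prop: structure} once to $n$ points of $\gamma B_0 + t$ and once to $n$ points of $B_0$. This shows that each of $B_0$ and $\gamma B_0$ is covered by at most $n^2 L$ lines and $n^4 L$ further points. Hence $|B_0| \le 2n^4 L + (n^2 L)^2 L = O(\log^7 N)$.
\end{proof}

\subsection{The logarithmic factor} \label{sec: limits}

We have made no effort to optimize the power of the logarithm in Theorem \ref{thm: finite}. The bound there cannot, however, be replaced by a constant.

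\begin{prop}
Let $c > 0$, and let $M$ be a positive integer. If $N$ is a sufficiently large prime and $A \subseteq \Z/N\Z$ has $|A| \ge c\sqrt{N}$, then $B+B \subseteq A-A$ for some $B$ with $|B| > M$.
\end{prop}

\begin{proof}
The set $B_y$ in \eqref{eq: symmetrization} has as many elements as there are representations of $2y$ as a sum of two elements of $A$. We may therefore assume that every residue has at most $M$ such representations. Then $a+a' = a''+a'''$ has at most $M|A|^2$ solutions in $A$. By the Cauchy--Schwarz inequality, $|A-A| \ge |A|^2/M \ge c^2 N/M$. By Szemer\'{e}di's theorem \cite{sz}, $A-A$ contains a progression $\{x + jd : 0 \le j \le 2M\}$ with $d \ne 0$. Take $B := \{x/2 + jd : 0 \le j \le M\}$.
\end{proof}

Thus lifting sets of size comparable to $\sqrt{N}$ from $\Z/N\Z$, with $N$ prime, cannot remove the logarithmic factor from Theorem \ref{thm: integers}. Other constructions might, and we leave this open.

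\begin{quest}
Does $\sigma_{\Z}(\delta)/\delta^2$ remain bounded as $\delta \to 0$?
\end{quest}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
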